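\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\vs}{\par\vspace{.15in}}
\newcommand{\prop}{{\bf Proposition.} }
\newcommand{\lemma}{{\bf Lemma.} }
\newcommand{\cor}{{\bf Corollary.} }
\newcommand{\rem}{{\bf Remark.} }
\newcommand{\pf}{\par{\sl Proof.} }
\newcommand{\qed}{\hfill$\Box$\vs}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\n}{\mathfrak n}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}

\begin{document}

\begin{center}
{\bf INVARIANT NOETHERIAN SUBRINGS\\ IN ARBITRARY CHARACTERISTIC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vs

\noindent Abstract. {\small Let $S$ be a domain finitely generated over a
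Noetherian subring $R$, and let $F$ be an endomorphism of $S$ with
$F(R)\subset R$. Kaliman related the invertibility of $F$ to that of $F|_R$
for affine domains over a field of characteristic 0. We extend both parts of
his theorem to Noetherian domains, in any characteristic and without a ground
field, and we give a version that allows selfintersection points. Examples show
that the remaining restrictions on $R$ cannot be omitted. We also prove that an
automorphism of a polynomial ring in $n$ variables can map a finitely generated
subalgebra onto a proper part of itself if and only if $n\ge3$.}
\vs

{\bf 1. Introduction.} Let $F$ be an endomorphism of a ring $S$ which maps a
subring $R$ into itself. Connell and Zweibel [CZ] showed that $F$ and $F|_R$
are simultaneously invertible when $R$ and $S$ are polynomial rings in the same
number of variables over a field of characteristic 0. Kaliman [K1, Theorem A]
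passed to affine domains over such a field and proved two statements. First,
the invertibility of $F$ implies that of $F|_R$, provided that $\Spec R$ has no
selfintersection points and no ideal of height 1 in $R$ generates the unit
ideal of $S$. Second, the opposite implication holds if $R$ and $S$ have equal
transcendence degrees. His proof reduces to the field $\C$ and compares
dimensions of jet spaces. We know of no later extension of this theorem.

We show that neither the characteristic nor the ground field plays a role.
Recall that a Noetherian local ring is {\em analytically irreducible} if its
completion is a domain. An excellent local domain has this property if and only
if it is unibranch, i.e. its normalization is local [EGA, 7.8.3]. For varieties
it therefore expresses the absence of a selfintersection.
\vs

{\bf Theorem A.} {\sl Let $R$ be a Noetherian domain, let $S\supset R$ be a
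domain finitely generated as an $R$-algebra, and let $K\subset L$ be their
fraction fields. Let $F$ be a ring endomorphism of $S$ with $F(R)\subset R$.

(i) If $F$ is an automorphism, then $F|_R$ is an automorphism in each of the
following cases:

\hspace{1em}(a) the local rings of $R$ are analytically irreducible, and
$\rr S\ne S$ for every prime $\rr\subset R$ of height 1;

\hspace{1em}(b) $R$ is excellent, and every prime $\rr\subset R$ of height 1
lies in a prime $\q\subset S$ such that either $\q\cap R=\rr$ or
$R_{\q\cap R}$ is unibranch.

(ii) Let $L/K$ be finite. Assume that it is separable, or that the integral
closure of $R$ in $L$ is a finite $R$-module. If $F|_R$ is an automorphism,
then $F$ is an automorphism.}
\vs

The condition on local rings in (a) holds for all regular domains and all
normal excellent domains. Part (ii) covers all Noetherian domains of
characteristic 0 and all excellent domains. Thus the theorems of [CZ] and [K1]
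hold over every field, and the latter holds also for domains finitely generated
over $\Z$. Case (b) goes beyond [K1] already over $\C$. For instance, it
imposes nothing on the singularities when $\Spec S\to\Spec R$ is surjective.

One would like to have (a) for every normal Noetherian domain, and (ii) for
every Noetherian domain. Both statements are false. In Section 7 we construct a
normal counterexample to the first one, in any characteristic, and a
counterexample to the second one in which $R$ is a discrete valuation ring.

Part (i) comes from a more precise geometric statement. Put $X=\Spec S$ and
$Y=\Spec R$. The inclusion $R\subset S$ and the maps $F$, $F|_R$ give a
commutative diagram
\[
\begin{array}{ccc}
X & \stackrel{f}{\longrightarrow} & X\\
\ \downarrow\rho && \ \downarrow\rho\\
Y & \stackrel{g}{\longrightarrow} & Y.
\end{array}\eqno(1)
\]
A prime divisor $D\subset Y$ is {\em exceptional} if the closure of $g(D)$ has
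codimension at least 2. For $x\in X$ let $C_x$ be the image of the map
$\widehat{\mathcal O}_{Y,\rho(x)}\to\widehat{\mathcal O}_{X,x}$. Thus
$\Spec C_x$ is the part of the formal germ of $Y$ which is reached by the germ
of $X$ at $x$. We call $D$ {\em visible} if its generic point is in the image
of $\Spec C_x\to Y$ for some $x\in X$.
\vs

{\bf Theorem B.} {\sl Let $R\subset S$ be as in Theorem A, and let $f$ in
diagram (1) be an automorphism.

(i) Suppose that the completed local rings of $Y$ are reduced and
equidimensional, as is the case for excellent $R$. If $g$ is not an
automorphism, then it has an exceptional divisor.

(ii) No exceptional divisor $D$ is visible. In particular, $\rho(X)$ contains
neither the generic point of $D$ nor any point of $D$ at which $Y$ is
analytically irreducible.}
\vs

As pointed out in [K1], for factorial $R$ the essential hypothesis is that
nonunits of $R$ remain nonunits in $S$. It is natural to ask whether this
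suffices for all smooth $R$, and in particular whether any hypothesis is needed
when $S$ is a polynomial ring. The answer depends on the number of variables.
\vs

{\bf Theorem C.} {\sl Let $k$ be a field and $S=k[x_1,\ldots,x_n]$. A
$k$-automorphism $F$ of $S$ and a finitely generated $k$-subalgebra
$R\subset S$ with $F(R)\subsetneq R$ exist if and only if $n\ge3$. For $n\ge3$
one can take $F$ tame, and $R$ smooth with the same fraction field as $S$.}
\vs

Here is the idea of the proof of Theorem B. We show that the elements of
$\bigcup_nF^{-n}(R)$ can be approximated by elements of $R$, to any order, at
every point of $X$. At a periodic point this is a count of lengths. Every
other point is reached from a periodic one, because its orbit keeps returning to
any dense open subset of a suitable invariant subvariety. The approximation
prevents $g$ from contracting a visible divisor. For Theorem A (ii) we exhaust
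$S$ by finite $R$-modules on which $F$ is bijective.

The use of exceptional divisors is taken from [K1]. For varieties, Theorem
B (i) is close to the results of Kaliman [K2] and Sarkar [Sa] on endomorphisms
that are injective outside codimension 2; we do not use these results. Lemma
2.4 is a form of Zariski's subspace theorem (cf. [Ab, \S10]), and Step 3 in 2.3
is the generic freeness lemma of Hochster and Roberts [HR].
\vs

{\bf 2. Approximation of the subring.\\ 2.1.}
Let $\varphi$ be a bijection of a set, and let $M$ be a subset with
$\varphi(M)\subset M$. If the chain
$M\subset\varphi^{-1}(M)\subset\varphi^{-2}(M)\subset\ldots$ is stationary,
then $\varphi(M)=M$. We use this remark repeatedly. For example, let $\varphi$
be an automorphism of a Noetherian ring, and let $M$ be an ideal or an open
subset of the spectrum. Then either inclusion between $M$ and $\varphi(M)$ is
an equality. The next lemma will be used to bound other chains.

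\lemma {\sl Let $B$ be a finite module over a Noetherian ring $R$, let $a\in R$
be a nonzerodivisor on $B$, and let $N$ be an $R$-submodule of $B[1/a]$. If
$N_\p$ is a finite $R_\p$-module for every prime $\p$, then $N$ is a finite
$R$-module.}

\pf The module $B[1/a]/B$ has an exhaustive filtration with quotients $B/aB$.
Hence it has finitely many associated primes. Choose $j$ such that
$a^jN_\p\subset B_\p$ for each of them. The submodule $(a^jN+B)/B$ vanishes at
all these primes, so it is zero. Thus $N\subset a^{-j}B$. \qed

{\bf 2.2.} In Sections 2 and 3, $R$ is Noetherian, $S\supset R$ is a finitely
generated $R$-algebra, and $F$ is an automorphism of $S$ with $F(R)\subset R$.
Put
$$R_\infty=\bigcup_{n\ge0}F^{-n}(R).$$
This is a subring of $S$ on which $F$ is bijective. It does not change when $F$
is replaced by a positive power.

\lemma {\sl If $S$ is a domain and $K$ is the fraction field of $R$, then
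$F(K)=K$. In particular, $R_\infty\subset K$.}

\pf The fraction field of $S$ is finitely generated over $K$. Hence so is its
subfield $\bigcup_nF^{-n}(K)$, and the chain $F^{-n}(K)$ is stationary. \qed

{\bf 2.3.} The following statement does not require $R$ and $S$ to be domains.

\prop {\sl For every prime $\q\subset S$, every $m\ge1$ and every
$z\in R_\infty$ there is $c\in R\setminus\q$ such that $cz\in R+\q^m$.}

\pf {\sl Step 1.} Call a prime of $S$ periodic if a positive power of $F$ fixes
it. The minimal primes of $S$ are periodic. Hence we can choose $P$ maximal
among the periodic primes contained in $\q$. Passing to a power of $F$, we
assume that $F(P)=P$. The ideal
$$I=\{s\in S\ |\ F^n(s)\in\q\ \text{for all}\ n\ge0\}$$
satisfies $P\subset I\subset\q$ and $F(I)\subset I$. By 2.1, $F(I)=I$, so the
minimal primes of $I$ are periodic. One of them lies in $\q$, whence $I=P$.
That is,
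$$\text{for every } a\in S\setminus P \text{ there is } n\ge0
\text{ with } F^n(a)\notin\q.\eqno(2)$$

{\sl Step 2.} Put $\Sigma=R\setminus P$ and consider the $R$-module
$M=S/(R+P^m)$. We claim that $R_\infty$ maps to zero in $\Sigma^{-1}M$.

Let $K_0$ be the fraction field of $A=R/(P\cap R)$. Lemma 2.2, applied to
$A\subset S/P$, shows that $F$ induces an automorphism of $K_0$. Therefore the
elements of $F^{-1}(\Sigma)$ are invertible in $\Sigma^{-1}(S/P)$, and hence
also in $\bar S=\Sigma^{-1}(S/P^m)$. Since $F(\Sigma)\subset\Sigma$, it follows
that $F$ induces an automorphism of $\bar S$.

The image $Q$ of $\Sigma^{-1}R$ in $\bar S$ is an Artinian local ring with
residue field $K_0$. Its subring $F(Q)$ is isomorphic to $Q$ and maps onto
$K_0$. So $Q$ has the same length over $F(Q)$ as over itself, and this is also
the length of the ring $F(Q)$. Thus $F(Q)=Q$, and $R_\infty$ maps into $Q$. As
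$\Sigma^{-1}M=\bar S/Q$, the claim follows.

{\sl Step 3.} We find $a\in\Sigma$ such that $M[1/a]\to\Sigma^{-1}M$ is
injective. The module $M$ has a finite filtration with quotients
$$(R+P^i)/(R+P^{i+1})\simeq E_i/E_i',\qquad 0\le i<m,$$
where $E_i=P^i/P^{i+1}$ and $E_i'$ is the image of $R\cap P^i$. Here $E_i$ is a
finite module over the finitely generated $A$-algebra $S/P$, and $E'_i$ is a
finite $A$-module. By generic freeness [Ma, Th. 24.1], $E_i$ becomes free over
$A$ after inverting an element of $\Sigma$. Then $E_i'$ lies in a free summand
of finite rank, so $E_i/E_i'$ is the direct sum of a free module and a finite
one. After inverting one more element it is free. Hence for some $a\in\Sigma$
all $(E_i/E'_i)[1/a]$ are free over $A[1/a]$. The elements of $\Sigma$ are then
nonzerodivisors on $M[1/a]$, as required.

{\sl Step 4.} Choose $n$ for this $a$ as in (2). By Steps 2 and 3, applied to
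$F^{-n}(z)\in R_\infty$, we have $a^jF^{-n}(z)\in R+P^m$ for some $j$. Applying
$F^n$ gives
$$F^n(a)^jz\in F^n(R)+P^m\subset R+\q^m.$$
We take $c=F^n(a)^j$. \qed

For $\p=\q\cap R$ we write $C_\q$ for the image of $\widehat{R_\p}$ in
$\widehat{S_\q}$, as in the introduction.

\cor {\sl The image of $R_\infty$ in $\widehat{S_\q}$ is contained in $C_\q$.}

\pf Let $\mathfrak a_m$ be the kernel of $R_\p\to S_\q/\q^mS_\q$. By the
Proposition, $R_\infty$ maps into the subring
$\varprojlim R_\p/\mathfrak a_m$ of $\widehat{S_\q}$. The surjections
$R_\p/\p^mR_\p\to R_\p/\mathfrak a_m$ have kernels of finite length. These
satisfy the Mittag-Leffler condition, so the map of the limits is surjective.
\qed

{\bf 2.4.} From now on $R$ and $S$ are domains with fraction fields $K$ and
$L$.

\lemma {\sl Let $\q$ be a prime of $S$ and $\p=\q\cap R$. If $\widehat{R_\p}$
is a domain, then $\widehat{R_\p}\to\widehat{S_\q}$ is injective.}

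\pf The ring $T=\widehat{R_\p}\otimes_RS$ is Noetherian, and
$T/\p^mT=S_\p/\p^mS_\p$ for all $m$. Hence $\widehat{S_\q}$ is the completion
of a local ring of $T$, and so it is flat over $T$. On the other hand, $T$
embeds in $\widehat{R_\p}\otimes_RL$, which is a direct sum of copies of
$\widehat{R_\p}\otimes_RK$. Thus a nonzero element of $\widehat{R_\p}$ is a
nonzerodivisor on $T$, and therefore on $\widehat{S_\q}$. \qed

{\bf 3. Exceptional divisors.\\ 3.1.}
In terms of prime ideals, diagram (1) reads $\rho(\q)=\q\cap R$,
$f(\q)=F^{-1}(\q)$ and $g(\p)=R\cap F^{-1}(\p)$. The ring $R_\p$ lies between
$F(R_{g(\p)})$ and its fraction field $F(K)=K$. Hence $g(\p)=0$ only for
$\p=0$, and the Krull--Akizuki theorem [Ma, Th. 11.7] gives
$$\hgt\p\ge2\ \Longrightarrow\ \hgt g(\p)\ge2.\eqno(3)$$
By generic freeness we can fix $0\ne a\in R$ such that $S[1/a]$ is free, hence
faithfully flat, over $R[1/a]$. Then
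$$R_\infty\subset S\cap K\subset R[1/a].\eqno(4)$$

{\bf 3.2.} \prop {\sl Let the completed local rings of $R$ be reduced and
equidimensional. If $g$ has no exceptional divisor, then $F(R)=R$.}

\pf Let $\bar R$ be the normalization of $R$. Since $\widehat{R_\p}$ is
reduced, $\bar R_\p$ is finite over $R_\p$ for every $\p$ [SH, Cor. 4.6.2].
Since $\widehat{R_\p}$ is equidimensional, $R_\p$ is universally catenary [Ma,
Th. 31.6]. By the dimension formula [Ma, Th. 15.6], primes of height 1 in
$\bar R$ therefore lie over primes of height 1 in $R$.

Let $\mathcal E$ be the set of valuation rings of $K$ which contain $R$ and
whose center on $R$ has height 1. By the preceding paragraph and the
Krull--Akizuki theorem, these are exactly the localizations of $\bar R$ at its
primes of height 1. Thus $\bar R=\bigcap_{V\in\mathcal E}V$, and $a$ is a unit
in all but finitely many $V\in\mathcal E$. By (4), the set
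$$\mathcal B=\{V\in\mathcal E\ |\ R_\infty\not\subset V\}$$
is finite.

If $V\in\mathcal E$ has center $\rr$, then $F^{-1}(V)$ contains $R$ and has
center $g(\rr)$, which has height 1 by assumption. So $V\mapsto F^{-1}(V)$ is
an injective self-map of $\mathcal E$. It maps $\mathcal B$ into itself,
because $F(R_\infty)=R_\infty$. Hence any $V\in\mathcal B$ satisfies
$F^{-n}(V)=V$ for some $n>0$. But then $V\supset F^{-jn}(R)$ for all $j\ge0$,
i.e. $V\supset R_\infty$. This shows that $\mathcal B$ is empty, and
$R_\infty\subset\bar R$.

Now every localization $(R_\infty)_\p$ is finite over $R_\p$. By (4) and Lemma
2.1, $R_\infty$ is a finite $R$-module. So the chain $F^{-n}(R)$ is stationary.
\qed

{\bf 3.3.} \prop {\sl Let $\rr\subset R$ be a prime of height 1 with
$\hgt g(\rr)\ge2$. Then no prime of $R_\infty$ lies over $\rr$.}

\pf Assume that a prime $P\subset R_\infty$ lies over $\rr$, and put
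$\rr_n=R\cap F^n(P)$ for $n\ge0$. Then $g(\rr_{n+1})=\rr_n$ and $\rr_0=\rr$.
By 3.1,
$$\hgt g^j(\rr_n)=1\ \text{ for }0\le j\le n,\qquad
\hgt g^j(\rr_n)\ge2\ \text{ for }j>n.\eqno(5)$$
In particular, the $\rr_n$ are distinct primes of height 1. Fix $n$ such that
$a\notin\rr_n$. As $S[1/a]$ is faithfully flat over $R[1/a]$, there is a prime
$\q\subset S$ of height 1 with $\rho(\q)=\rr_n$ [Ma, Th. 15.1].

For $j>n$ the prime $f^j(\q)$ has height 1, while
$\rho(f^j(\q))=g^j(\rr_n)$ has height at least 2. This is incompatible with
going down for the flat extension $R[1/a]\subset S[1/a]$, unless
$a\in f^j(\q)$. Only finitely many primes of height 1 in $S$ contain $a$, and
$f$ is bijective. Hence $f^j(\q)=\q$ for some $j>n$. Then $g^j(\rr_n)=\rr_n$,
contrary to (5). \qed

{\bf 4. Algebraic extensions.\\ 4.1.}
The integral closure of a Noetherian domain need not be finite. In the
separable case the following lemma serves as a substitute.

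\lemma {\sl Let $B$ be a finite algebra over a Noetherian ring $R$, let
$a\in R$ be a nonzerodivisor on $B$, and let $E=B[1/a]$. Let $(B_n)$ be a
family of finite $R$-subalgebras of $E$ such that $a^e\Omega_{B_n/R}=0$, with
$e$ independent of $n$. Then $\sum_nB_n$ is a finite $R$-module.}

\pf The hypotheses are preserved by flat base change. By Lemma 2.1 and faithful
flatness of completion, we may assume that $R$ is a complete local ring. Let
$\n$ be the nilradical of $E$. We show by induction on $i\ge1$ that there is a
finite $R$-subalgebra $G\subset E$ with
$$B_n\subset G+\n^i\quad\text{for all }n.$$
For large $i$ this is the desired conclusion. It suffices to check at each step
that $\sum B_n$ has finitely generated image in $E/\n^i$. Indeed, this image is
then generated by finitely many elements of $\bigcup B_n$. They are integral
over $R$, and we take for $G$ the algebra that they generate.

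The ring $E/\n$ embeds in a finite product of fields, each finite over the
fraction field of a quotient domain of $R$. Complete local rings are excellent,
so the integral closure of $R$ in this product is finite [EGA, 7.8.3]. This
settles the case $i=1$.

Suppose that $G$ has been found for $i$. Let $\bar G$ and $I$ be the images of
$G$ and $\n^i$ in $E/\n^{i+1}$. Then $I^2=0$. Therefore $I\cap\bar G$ is an
ideal of the ring $\bar G+I$, and
$$\delta:\bar G+I\to I/(I\cap\bar G),\qquad \delta(\gamma+\iota)=\iota
\quad(\gamma\in\bar G,\ \iota\in I)$$
is a well-defined $R$-derivation with kernel $\bar G$. Its composition with
$B_n\to\bar G+I$ factors through $\Omega_{B_n/R}$, so it is killed by $a^e$.
Hence all $B_n$ map into the finite module $a^{-e}\bar G$. \qed

{\bf 4.2.} Let the assumptions of Theorem A (ii) hold, and let $F|_R$ be an
automorphism. Every nonzero ideal of $S$ contains a nonzero element of $R$, so
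$F$ is injective and extends to $L$. Since $F(K)=K$ and $[L:K]<\infty$, this
extension is an automorphism of $L$.

\prop {\sl There are a nonzero ideal $J\subset R$ and a finite $R$-submodule
$N\subset L$ such that $F(J)=J$, $F(N)=N$, and every element of $S$ is
multiplied into $N$ by a power of $J$.}

\pf It suffices to find a finite module $N=F(N)$ and a nonempty open set
$U=F(U)$ in $\Spec R$ such that $S\subset N_\p$ for all $\p\in U$. Then the
radical ideal $J$ of the complement of $U$ has the required property. Note that
$$F(S_\p)\subset S_{F(\p)},\qquad F(R_\p)=R_{F(\p)}.\eqno(6)$$
Let $U_0$ be the set of primes $\p$ for which $S_\p$ is finite over $R_\p$. It
is open and contains the generic point. By (6), $F(\p)\in U_0$ implies
$\p\in U_0$. So $F(U_0)=U_0$ by 2.1. If the integral closure of $R$ in $L$ is
finite, we take it for $N$ and put $U=U_0$.

Suppose now that $L/K$ is separable. The trace $\Tr:L\to K$ commutes with $F$.
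The set
$$U_1=\{\p\in U_0\ |\ \Tr(S_\p)\subset R_\p\}$$
is open, and (6) shows in the same way that $F(U_1)=U_1$. Let $U\subset U_1$ be
the nonempty open set of primes $\p$ for which $S_\p$ is finite \'etale over
$R_\p$. For $\p\in U$ the $R_{F(\p)}$-module $F(S_\p)$ is its own dual with
respect to the trace form. Since $F(\p)\in U_1$, the ring $S_{F(\p)}$ lies in
this dual. Together with (6) this gives
$$F(S_\p)=S_{F(\p)}\quad\text{for }\p\in U.\eqno(7)$$
Hence $F(U)\subset U$, and so $F(U)=U$. Let $J$ be the radical ideal of the
complement of $U$.

For $c\in J$ and $s\in S$ the element $c^js$ is integral over $R$ for large
$j$. Letting $c$ and $s$ run over generators of $J$ and $S$, we obtain a finite
$R$-subalgebra $B\subset S$ with $B_\p=S_\p$ for all $\p\in U$. The finite
module $\Omega_{B/R}$ vanishes on $U$, so it is killed by some $J^e$.

Put $B_n=F^n(B)$ for $n\in\Z$. Since $F(J)=J$, the same ideal $J^e$ kills every
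$\Omega_{B_n/R}$. By (7), $(B_n)_\p=S_\p$ for $\p\in U$. Thus
$B_n\subset B[1/a]$ for any nonzero $a\in J$. By Lemma 4.1 the module
$N=\sum_{n\in\Z}B_n$ is finite, and clearly $F(N)=N$. \qed

{\bf 5. The proof of Theorems B and A.\\ 5.1.}
Theorem B (i) is Proposition 3.2. To prove B (ii), let $\rr$ be the generic
point of a visible divisor. Then some prime of some $C_\q$ lies over $\rr$. By
Corollary 2.3 the map $R\to C_\q$ factors through $R_\infty$, so a prime of
$R_\infty$ lies over $\rr$. By Proposition 3.3 the divisor is not exceptional.

For the last assertion of B (ii), suppose that $\rr\subset\p=\q\cap R$. If
$\rr=\p$, then the maximal ideal of $C_\q$ lies over $\rr$. If $R_\p$ is
analytically irreducible, then $C_\q=\widehat{R_\p}$ by Lemma 2.4. This ring is
faithfully flat over $R_\p$, so again one of its primes lies over $\rr$. In
both cases the divisor is visible. \qed

{\bf 5.2.} In both cases of Theorem A (i) the completed local rings of $R$ are
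reduced and equidimensional; for (b) see [EGA, 7.8.3]. By 5.1 every prime
divisor of $Y$ is visible. Theorem B now shows that $g$ is an automorphism.

For Theorem A (ii), take $J$ and $N$ from Proposition 4.2 and put
$$N_i=\{z\in L\ |\ J^iz\subset N\}.$$
This is a finite $R$-module, being contained in $a^{-i}N$ for $0\ne a\in J$,
and $F(N_i)=N_i$. The $R$-submodules $F^{-n}(S\cap N_i)$ form an ascending
chain in $N_i$. Hence $F(S\cap N_i)=S\cap N_i$ by 2.1. As $S$ is the union of
the modules $S\cap N_i$, we get $F(S)=S$. \qed

{\bf 6. Subalgebras of polynomial rings.} Theorem C is the combination of 6.1
and 6.2. For $n>3$ one adjoins to the rings of 6.2 further variables fixed by
$F$.
\vs

{\bf 6.1.} \prop {\sl Let $F$ be a $k$-automorphism of $S=k[x_1,\ldots,x_n]$
with $n\le2$, and let $R$ be a finitely generated subalgebra with
$F(R)\subset R$. Then $F(R)=R$.}

\pf If $F$ is affine or triangular, then $S$ is a union of finite-dimensional
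$F$-stable subspaces $W$. We have $F(R\cap W)=R\cap W$ for each of them, and we
are done. Any other automorphism of the plane is conjugate either to one of
these or to a composite of generalized H\'enon maps [FM, Th. 2.6]. This normal
form depends only on the Jung--van der Kulk theorem, which holds over every
field [vdK].

We may thus assume that there are elements $y_i\in S$, $i\in\Z$, and an integer
$r>0$ such that
$$S=k[y_{i-1},y_i],\qquad y_{i+1}=p_i(y_i)-\delta_iy_{i-1},\qquad
F(y_i)=y_{i+r}.$$
Here $\delta_i\in k^*$, $d_i=\deg p_i\ge2$, and $p_i,\delta_i$ are $r$-periodic
in $i$. Call a monomial $\prod y_i^{a_i}$ reduced if $a_i<d_i$ for all $i$. The
recurrence expresses $y_i^{d_i}$ through monomials of lower degree in the $y$'s,
so the reduced monomials span $S$.

We may assume that $R\ne k$. It suffices to show that $S$ is integral over $R$,
since then the chain of $R$-modules $F^{-m}(R)\subset S$ is stationary. Suppose
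that $s\in S$ is not integral over $R$. Then $1/s$ is a nonunit in the affine
domain $R[1/s]$. Hence there is a discrete valuation $v$ of the fraction field
of $S$ which is nonnegative on $R$ and negative on $s$.

Put $e_i=\max(0,-v(y_i))$. As $S=k[y_{i-1},y_i]$, we have $e_{i-1}+e_i>0$ for
all $i$. These nonnegative integers cannot decrease forever, so
$e_j\ge e_{j-1}$ for some $j$. Then $e_j>0$, and the recurrence gives
$e_{i+1}=d_ie_i$ for all $i\ge j$. Consequently the reduced monomials in
$y_j,y_{j+1},\ldots$ have pairwise distinct values, all negative except that of
1. For $h\in R\setminus k$ and large $m$ the element $F^m(h)\in R$ is a
nonconstant linear combination of such monomials. So $v(F^m(h))<0$, a
contradiction. \qed

{\bf 6.2.} Let $S=k[x,y,z]$. Put
$$q=xy,\qquad u=y-1/x,\qquad w=x^4z,\qquad T=k[x,u,w],\qquad R=S\cap T.$$
Let $\nu$ be the $x$-adic valuation of the polynomial ring $T$. Since
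$S\subset T[1/x]$, we have $R=\{s\in S\ |\ \nu(s)\ge0\}$. Define successively
\begin{align*}
z_1&=z+x^{-7}y\,\bigl(1-(1-q^7)^4\bigr),\\
x_1&=y+x^2-x^7z_1,\\
y_1&=x+x_1^3z_1(2-x_1^4z_1).
\end{align*}
The second summand in $z_1$ belongs to $k[x,y]$, because $q^7$ divides
$1-(1-q^7)^4$. The triples $(x,y,z)$, $(x,y,z_1)$, $(x,x_1,z_1)$,
$(y_1,x_1,z_1)$ are obtained one from another by elementary transformations.
So $F(x)=x_1$, $F(y)=y_1$, $F(z)=z_1$ defines a tame automorphism of $S$.

\prop {\sl The algebra $R$ is finitely generated and smooth, it has the same
fraction field as $S$, and $F(R)\subsetneq R$.}

\pf Let $R'\subset R$ be generated by the elements
$$x,\qquad q=1+xu,\qquad y(q-1)=qu,\qquad
x^i(q-1)^{4-i}z=u^{4-i}w\quad(0\le i\le4).$$
Then $R'[1/(q-1)]=S[1/(q-1)]$ and $R'[1/q]=T[1/q]$. Since $q$ and $q-1$
generate the unit ideal, $R'$ is smooth and equals the intersection of these
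two rings. This intersection contains $R$, so $R=R'$.

Write $O(x^j)$ for an element of value at least $j$. As $\nu(y)=-1$ and
$q=1+O(x)$, we have
$$y-x^7z_1=y(1-q^7)^4-x^3w=O(x^3).$$
Hence $x_1=x^2(1+O(x))$ and $x^8z_1=1+O(x)$. It follows that
$$F(w)=x_1^4z_1=1+O(x),\qquad
F(u)=y_1-\frac1{x_1}=x-\frac{(1-F(w))^2}{x_1}=O(1).$$
Thus $\nu\ge0$ on $F(T)$, and therefore $F(R)\subset R$.

Finally, $b=y(w-1)^2\in S$ has value $-1$, so $b\notin R$. But $\nu(y_1)=-2$
and $\nu(F(w)-1)\ge1$, so $F(b)\in R$. Hence $F(b)\in R\setminus F(R)$. \qed

Geometrically, $\Spec R$ is a line bundle over the Danielewski surface
$xt=q(q-1)$, and $\Spec S$ is the complement of the non-principal divisor
$x=q-1=0$. In agreement with Theorem B, it is this divisor that $g$ contracts.
\vs

{\bf 7. Non-excellent examples.\\ 7.1.}
We adapt the classical method of intersecting a ring of power series with a
field [N, Appendix], [HRW]. Let $k_0$ be any field, and let $k$ be obtained
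from it by adjoining indeterminates $\alpha_i$ ($i\ge2$) and $\beta_j$
($j\in\Z$). Put
$$\alpha=\sum_{i\ge2}\alpha_it^i,\qquad \beta=\sum_{j\ge0}\beta_jt^j .$$
Each of these series is transcendental over $k(t)$. Indeed, an equation would
involve finitely many of the indeterminates, and permutations of the others
would give it infinitely many roots. Let $F$ be the automorphism of $k$ over
$k_0$ with $F(\alpha_i)=\alpha_i$ and $F(\beta_j)=\beta_{j-1}$. It acts on
$k((t))$ coefficientwise, and
$$F(\alpha)=\alpha,\qquad F(\beta)=\beta_{-1}+t\beta .$$

\prop {\sl In every characteristic $p>0$ there are a discrete valuation ring
$R$, a domain $S\supset R$ finite over $R$, and a non-surjective endomorphism
of $S$ which restricts to an automorphism of $R$.}

\pf Let $k_0$ have characteristic $p$. Put $R=k(t,\beta^p)\cap k[[t]]$ and
$S=R[\beta]$. The field $k(t,\beta^p)$ is mapped onto itself by $F$, so
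$F(R)=R$. The elements $1,\beta,\ldots,\beta^{p-1}$ form a basis of $S$ over
$R$. Hence $F(S)=R[t\beta]$ does not contain $\beta$. \qed

{\bf 7.2.} \prop {\sl In every characteristic there are a normal Noetherian
domain $R$, a domain $S\supset R$ finitely generated over $R$, and an
automorphism $F$ of $S$ such that $\rr S\ne S$ for every prime $\rr\subset R$
of height 1, and $F(R)\subsetneq R$.}

\pf {\sl Step 1. The ring $R$.} Put $h=(x-\alpha)(y-\beta)$ and
$R'=k[[t]][x,y]/(h)$. The ring $R'[1/t]$ is an extension of the modules
$k((t))[x,y]/(x-\alpha)$ and $k((t))[x,y]/(y-\beta)$. Both are flat over
$k(t)[x,y]$, because $\alpha$ and $\beta$ are transcendental. So $R'[1/t]$ is a
flat extension of $k(t)[x,y]$. Define
$$R=k(t)[x,y]\cap R'\subset R'[1/t].$$
Then
$$R[1/t]=k(t)[x,y],\qquad R/tR=R'/tR'=k[x,y]/(x(y-\beta_0)).$$
In particular, $t$ acts bijectively on $R'/R$. For any $R$-module $M$, the
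module $\Tor_1^R(M,R')$ embeds in $\Tor_1^R(M,R'/R)$, so it has no $t$-torsion.
It also vanishes after inverting $t$. Hence it is zero, and $R'$ is flat over
$R$ (this flatness criterion is from [HRW]). The Noetherian ring
$R'\times R[1/t]$ is thus faithfully flat over $R$, whence $R$ is Noetherian.
It is normal, since $R[1/t]$ is normal and $R/tR$ is reduced.

{\sl Step 2. The ring $S$.} Put
$$W=\{w\in k(t)[y]\ |\ w(\beta)\in k[[t]]\},\qquad S=W[x,t/x].$$
Reduction of $R'$ modulo $y-\beta$ shows that $R\subset W[x]\subset S$. We
claim that $S=R[t/x]$.

Let $w\in W$. Choose $m$ with $t^mw\in k[[t]][y]$, so that $t^mw\in R$. Choose
$\tilde\alpha\in t^2k[t]$ congruent to $\alpha$ modulo $t^m$. We can write
$w=w(\beta)+(y-\beta)w'$ with $w'\in t^{-m}k[[t]][y]$. In $R'[1/t]$ this gives
$$(x-\tilde\alpha)w=(x-\tilde\alpha)w(\beta)+(\alpha-\tilde\alpha)(y-\beta)w'
\in R'.$$
So $(x-\tilde\alpha)w\in R$. Multiplying by $t/x$, we get
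$tw=s_0+s_1t\cdot tw$, where $s_0$ and $s_1=(t/x)(\tilde\alpha/t^2)$ belong to
$R[t/x]$. Substituting this relation into itself $m$ times shows that
$tw\in R[t/x]$. As $W=k+tW$, the claim follows.

{\sl Step 3. Primes of height 1.} The substitution $y\mapsto\beta$ maps $S$ to
$k[[t]][x,t/x]\simeq k[[t]][x,\xi]/(x\xi-t)$. Setting $t=x=\xi=0$, we obtain a
homomorphism $S\to k$. Its kernel $\q$ contains $t$, $x$ and $y-\beta_0$. Hence
$\q$ contains both minimal primes of $tR$. The only prime of height 1 in $R$
that contains $x$ but not $t$ is $R\cap x\,k(t)[x,y]$. It lies in
$xW[x]\subset\q$. Every other prime of height 1 generates a proper ideal in
$R[1/tx]$, and this ring contains $S$.

{\sl Step 4. The automorphism.} Extend $F$ to $k((t))[x,y]$ by $F(x)=x$ and
$F(y)=\beta_{-1}+ty$. Then $F(y-\beta)=t(y-\beta)$, and $F$ maps $k(t)[x,y]$
onto itself. It follows that $F(W)=W$ and $F(S)=S$. Since $F(h)=th$, we also
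have $F(R')\subset R'$ and $F(R)\subset R$. But $F^{-1}(y)=(y-\beta_0)/t$ is
not in $R$, because $y-\beta_0\ne0$ in $R/tR$. \qed

{\bf 7.3.} \rem Finite generation of $S$ over $R$ is needed in Theorem A (i):
take $R=k[t]_{(t)}$, $S=k[[t]]$ and $F(t)=t+t^2$. Reducedness of the
completions is needed in Theorem B (i): the one-dimensional ring $R[\beta]$ of
7.1 is mapped properly into itself by an automorphism of its fraction field
$R[\beta][1/t]$. We do not know whether equidimensionality is needed there.
\vs

\begin{center} REFERENCES \end{center}
\begin{flushleft}
{[Ab]} S. S. Abhyankar, {\em Resolution of singularities of embedded algebraic
surfaces}, Academic Press, New York, 1966.

{[CZ]} E. Connell, J. Zweibel, {\em Subrings invariant under polynomial maps},
Houston J. Math. {\bf 20} (1994), 175--185.

{[EGA]} A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
seconde partie}, Publ. Math. IH\'ES {\bf 24} (1965).

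{[FM]} S. Friedland, J. Milnor, {\em Dynamical properties of plane polynomial
automorphisms}, Ergodic Theory Dynam. Systems {\bf 9} (1989), 67--99.

{[HR]} M. Hochster, J. L. Roberts, {\em Rings of invariants of reductive groups
acting on regular rings are Cohen--Macaulay}, Adv. Math. {\bf 13} (1974),
115--175.

{[HRW]} W. Heinzer, C. Rotthaus, S. Wiegand, {\em Integral domains inside
Noetherian power series rings}, Math. Surveys Monogr. {\bf 259}, Amer. Math.
Soc., 2021.

{[K1]} S. Kaliman, {\em Subrings invariant under endomorphisms}, J. Algebra
{\bf 261} (2003), 31--43; arXiv:math/0208078.

{[K2]} S. Kaliman, {\em On a theorem of Ax}, Proc. Amer. Math. Soc. {\bf 133}
(2005), 975--977.

{[Ma]} H. Matsumura, {\em Commutative ring theory}, Cambridge Univ. Press,
1986.

{[N]} M. Nagata, {\em Local rings}, Interscience, New York, 1962.

{[Sa]} S. Sarkar, {\em Proof of Miyanishi's conjecture on endomorphisms of
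varieties}, arXiv:2602.16168.

{[SH]} I. Swanson, C. Huneke, {\em Integral closure of ideals, rings, and
modules}, Cambridge Univ. Press, 2006.

{[vdK]} W. van der Kulk, {\em On polynomial rings in two variables}, Nieuw
Arch. Wisk. (3) {\bf 1} (1953), 33--41.
\end{flushleft}

\end{document}
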